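\documentclass[12pt,a4paper,abstracton,bibliography=totoc]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\Wbar}{\overline{W}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
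\newtheorem*{thmbundles}{Theorem~\ref{thm:bundles}}
\newtheorem*{thmtypes}{Theorem~\ref{thm:types}}
\newtheorem*{corK}{Corollary~\ref{cor:K}}
\newtheorem*{thmamenable}{Theorem~\ref{thm:amenable}}
\newtheorem*{thmshift}{Theorem~\ref{thm:shift}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Periodicity in uniform homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two maps on a compact polyhedron which become uniformly homotopic on a $\IZ^d$-covering are already homotopic on a finite covering. No assumption is made on the fundamental group or the higher homotopy groups of the target.

It follows that smooth fibre bundles which become isomorphic with bounded distortion on a $\IZ^d$-covering become isomorphic on a finite one. We prove a similar statement for homotopy types, and we determine the kernel of the pull-back to uniform $K$-theory, torsion included. For arbitrary amenable coverings and simply connected targets we show that uniformly homotopic maps are rationally homotopic.

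The proofs turn a homotopy into a configuration with values in a nilpotent group. The main tools are a non-abelian form of F{\o}lner averaging and a periodicity theorem for such configurations.
\end{abstract}

\tableofcontents

\section{Introduction}

Index theory on amenable coverings rests on the following averaging principle.

\begin{thm*}[\cite{ABW}; in top degree {\cite[Proposition 6.6]{Roe}}]
Let $M$ be a closed manifold with amenable fundamental group. Then the pull-back from $H^*(M;\IR)$ to the bounded de Rham cohomology of the universal covering is injective.
\end{thm*}

The proof averages a bounded primitive over a F{\o}lner sequence. Together with Roe's index theorem \cite{Roe}, or its extension to uniform pseudodifferential operators by Engel \cite{Engel}, the principle shows that real characteristic classes of $M$ remain obstructions on the covering, as long as all constructions there obey uniform bounds.

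The argument needs a linear problem with real coefficients. It says nothing about torsion classes, nor about objects which cannot be added, such as maps, fibre bundles or homotopy equivalences. Engel \cite[Section 6.1]{Engel} proposed to place uniform $K$-theory and its relatives inside a uniform homotopy theory. This leads to the question which we study here: how much of the homotopy theory of a compact space survives in the uniform homotopy theory of a covering?

Whatever is lost on an intermediate finite covering is certainly lost. Our main theorem says that for free abelian coverings nothing else is.

\begin{thmmain}
Let $\pi\colon\wt X\to X$ be a connected $\IZ^d$-covering of a compact polyhedron, and let $f_0,f_1\colon X\to Y$ be maps to a compact polyhedron.

Then $f_0\pi$ and $f_1\pi$ are joined by a uniformly continuous homotopy if and only if $f_0$ and $f_1$ become homotopic on $\wt X/\Gamma'$ for some subgroup $\Gamma'\subset\IZ^d$ of finite index.
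\end{thmmain}

This applies in particular to Lipschitz homotopies. With the notion of uniformity from Definition~\ref{defn:fc} the target may be any topological space. Even a compact target can have infinitely generated homotopy groups with a complicated action of the fundamental group, so the theorem is not accessible to rational homotopy theory.

For $d=1$ the theorem follows from the pigeonhole principle. For $d\ge2$ a uniform homotopy is essentially a tiling of $\IZ^d$ by finitely many kinds of tiles, and tile sets in general need not admit periodic tilings \cite{Berger}. Such aperiodicity does occur in homotopy theory: Example~\ref{ex:sections} gives a fibration over a torus with a uniform section over the universal covering, but with no section over any finite covering.

We give three applications. The first concerns fibre bundles.

\begin{thmbundles}
Let $E_0$ and $E_1$ be smooth bundles with closed fibres over a closed manifold. If their pull-backs to a connected $\IZ^d$-covering are isomorphic with bounded distortion, then their pull-backs to some intermediate finite covering are isomorphic.
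\end{thmbundles}

The second is a homotopy-theoretic relative of Leighton's theorem \cite{Leighton} on common finite coverings of graphs.

\begin{thmtypes}
Let $\wt X_0$ and $\wt X_1$ be connected $\IZ^d$-coverings of compact polyhedra, with $\wt X_0$ finitely dominated. Suppose there is a homotopy equivalence $\wt X_0\to\wt X_1$ which is uniformly continuous and commutes with $\IZ^d$ up to bounded distance.

Then $\wt X_0/\Gamma'$ and $\wt X_1/\Gamma'$ are homotopy equivalent for some $\Gamma'\subset\IZ^d$ of finite index.
\end{thmtypes}

The third returns to index theory. Here $K_u^*$ is the uniform $K$-theory of \cite{Engel}.

\begin{corK}
Let $\wt M$ be a connected $\IZ^d$-covering of a closed manifold $M$. A class in $K^*(M)$ vanishes in $K_u^*(\wt M)$ if and only if it vanishes on an intermediate finite covering.

If $M$ is spin$^c$, two twisted Dirac operators on $M$ define the same uniform $K$-homology class on $\wt M$ if and only if they define the same $K$-homology class on such a finite covering.
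\end{corK}

Periodicity fails for some amenable deck groups (Example~\ref{ex:groups}). What holds for all of them is the following non-linear version of the averaging principle.

\begin{thmamenable}
If two maps from a compact polyhedron to a simply connected space become uniformly homotopic on an amenable covering, then they are rationally homotopic.
\end{thmamenable}

We now describe the proof of the main theorem. Applying obstruction theory directly is problematic: once a partial homotopy has been replaced by a periodic one, it may no longer extend. We therefore treat all dimensions at once. We model the loop space of $Y$ by a free simplicial group, and use a theorem of Curtis \cite{Curtis} to make its identity component nilpotent. A uniform homotopy then becomes a function on $\IZ^d$ taking finitely many values in a nilpotent group, subject to local rules which are preserved by the operation $ab^{-1}c$. The algebraic core of the paper is the following statement.

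\begin{thmshift}
Let $N$ be a nilpotent group. Every coset shift over $\IZ^d$ with alphabet $N$ which has a finitely valued point has a periodic point.
\end{thmshift}

Its proof has three steps. Averaging logarithms produces a constant point over the Malcev completion of $N$. The denominators of this point give a problem over a finite nilpotent group, which has a periodic solution. Finally this solution is lifted, and in logarithmic coordinates the lifting problem is linear.

The closest earlier results are the following. Kitchens and Schmidt \cite{KitchensSchmidt} proved that periodic points are dense in group shifts over $\IZ^d$ with finite alphabet. Greenfeld and Tao \cite{GT} proved that a convolution equation on $\IZ^2$ with periodic right hand side and a bounded integer solution has a periodic integer solution. They asked about higher rank, where they presented an argument of Austin for homogeneous equations. These are problems with alphabet $\IZ$, whereas homotopy theory forces us to use alphabets which are both infinite and non-abelian. Our lifting step uses the dilation argument of Tijdeman \cite{Tijdeman}, in the form given by Kari and Szabados \cite{KariSzabados}. Linear retractions $\IR\to\IQ$ are also used in \cite{GT}. For simply connected targets, Lipschitz homotopies have been studied by means of bounded cochains and forms in \cite{CDMW} and \cite{Manin}.

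\section{Uniform maps and finite complexity}\label{sec:fc}

Throughout, $X$ is a finite simplicial complex and $\pi\colon\wt X\to X$ is a connected regular covering with deck group $\Gamma$, written multiplicatively. We give $\wt X$ a $\Gamma$-invariant path metric. A \emph{finite subcovering} is a quotient $\wt X/\Gamma'$ by a subgroup of finite index.

\begin{defn}\label{defn:fc}
Let $Y$ be a topological space. A continuous map $h\colon\wt X\to Y$ has \emph{finite complexity} if the set $\{h\circ\gamma|_C \mid \gamma\in\Gamma\}$ is finite for every compact $C\subset\wt X$. It is \emph{periodic} if it is invariant under a subgroup of finite index.

We use the same words for homotopies, viewed as maps on the covering $\wt X\times[0,1]$ of $X\times[0,1]$.
\end{defn}

A map of finite complexity into a metric space is uniformly continuous. For compact polyhedra the converse holds after a small perturbation.

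\begin{lem}\label{lem:approx}
Let $Y$ be a compact polyhedron and $h\colon\wt X\to Y$ uniformly continuous. Then $h$ is a uniform limit of maps $h'$ of finite complexity which agree with $h$ on every $\Gamma$-orbit on which $h$ is constant.
\end{lem}

\begin{proof}
Embed $Y$ in a Euclidean space and let $r$ be a retraction of a neighbourhood onto $Y$. Choose a continuous function $\rho\ge0$ on $\wt X$ with compact support and $\sum_\gamma\rho(\gamma^{-1}x)=1$. Given a small $\varepsilon>0$, the Arzel\`a--Ascoli theorem provides a map $\nu\colon\Gamma\to\Gamma$ with finite image such that $|h(\gamma x)-h(\nu(\gamma)x)|<\varepsilon$ for all $\gamma$ and all $x\in\supp\rho$. Put
\begin{equation}\label{eq:patch}
h'(x):=r\Big(\sum_{\gamma\in\Gamma}\rho(\gamma^{-1}x)\,h\big(\nu(\gamma)\gamma^{-1}x\big)\Big).
\end{equation}
The sum is within $\varepsilon$ of $h(x)$, and it equals $h(x)$ if $h$ is constant on $\Gamma x$. For $\delta\in\Gamma$ we have
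\[h'(\delta x)=r\Big(\sum_{\beta\in\Gamma}\rho(\beta^{-1}x)\,h\big(\nu(\delta\beta)\beta^{-1}x\big)\Big).\]
On a compact set only finitely many $\beta$ contribute, and $\nu$ takes finitely many values. So $h'$ has finite complexity.
\end{proof}

Applied to a homotopy between $f_0\pi$ and $f_1\pi$, the lemma does not change the two ends. So for compact polyhedra, uniformly continuous homotopies and homotopies of finite complexity define the same relation on maps $X\to Y$. For a general target, \emph{uniformly homotopic} will refer to homotopies of finite complexity.

\section{Coset shifts}

A non-empty subset $C$ of a group is a coset of some subgroup if and only if it is closed under $(a,b,c)\mapsto ab^{-1}c$. We then simply call $C$ a \emph{coset}.

\begin{defn}
Let $N$ be a group, $W\subset\Gamma$ finite and non-empty, and $C\subset N^W$ a coset. For $k\colon\Gamma\to N$ and $v\in\Gamma$ write $k|_{vW}:=(k(vw))_{w\in W}$. The \emph{coset shift} with alphabet $N$ defined by $C$ is
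\[\Sigma(C):=\{k\colon\Gamma\to N \mid k|_{vW}\in C\text{ for all }v\in\Gamma\}.\]
It is a coset in $N^\Gamma$ and invariant under left translations. A point is \emph{periodic} if it is invariant under a subgroup of finite index.
\end{defn}

\subsection{Non-abelian F{\o}lner averaging}

We regard a nilpotent Lie algebra $\fn$ over $\IQ$ as a group under the Baker--Campbell--Hausdorff product $*$. Lie subalgebras are then subgroups.

\begin{prop}\label{prop:average}
Let $\Gamma$ be amenable, $\fn$ a nilpotent Lie algebra over $\IQ$, $\fk\subset\fn^W$ a Lie subalgebra and $c\in\fn^W$. If $\Sigma(\fk*c)$ has a finitely valued point, then it has a constant point.
\end{prop}

\begin{proof}
Compose a right invariant, finitely additive probability measure on $\Gamma$ with a $\IQ$-linear retraction $\IR\to\IQ$. This defines an integral for finitely valued functions from $\Gamma$ to any rational vector space. It is linear and right invariant, it fixes constants, and it preserves linear subspaces.

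For a finitely valued point $k$ put
\[\xi(v):=\int_\Gamma k(\gamma v)*k(v)^{-1}\,d\gamma\qquad\text{and}\qquad k'(v):=\xi(v)*k(v).\]
For all $\gamma$ and $v$, the element $k|_{\gamma vW}*(k|_{vW})^{-1}$ lies in the linear subspace $\fk$. Hence $\xi|_{vW}\in\fk$, and $k'$ is again a point of the shift. By right invariance $\xi(v)=\int k(\gamma)*k(v)^{-1}d\gamma$ depends only on $k(v)$, so $k'$ is finitely valued.

Let $\fn=\fn_1\supset\fn_2\supset\cdots$ be the lower central series. Suppose that $k$ is constant modulo $\fn_j$, say $k(v)=a+u(v)$ with $u(v)\in\fn_j$. Modulo $\fn_{j+1}$ the ideal $\fn_j$ is central, and therefore
\[\xi(v)\equiv\int u-u(v)\qquad\text{and}\qquad k'(v)\equiv a+\int u.\]
So $k'$ is constant modulo $\fn_{j+1}$. Starting at $j=1$, we reach a constant point after finitely many steps.
\end{proof}

\subsection{Finite alphabets}

For the rest of this section $\Gamma\cong\IZ^d$. Finitely generated modules over $\IZ[\IZ^d]$ are residually finite \cite{Hall}. Applying this to $F/M'$ gives the following statement.

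\begin{lem}\label{lem:RF}
Let $F$ be a finitely generated $\IZ[\IZ^d]$-module and $M'\subset M\subset F$ submodules with $M/M'$ finite. Then there is a submodule $F'\subset F$ of finite index with $F'\cap M=M'$.
\end{lem}

The next lemma is a variant for cosets of the result of Kitchens and Schmidt quoted in the introduction.

\begin{lem}\label{lem:finite}
Let $N$ be a finite nilpotent group and $P\subset N^\Gamma$ a closed coset which is invariant under a subgroup $\Gamma'$ of finite index. Then $P$ contains a periodic point.
\end{lem}

\begin{proof}
First let $N=\IF_p$, and identify $N^\Gamma$ with the dual space of $F:=\IF_p[\Gamma]$. Then $P$ is a closed affine subspace. Let $J\subset F$ be the annihilator of $P-P$. It is a $\Gamma'$-submodule, and $P$ is the set of all extensions of a certain $\Gamma'$-invariant functional $\ell\colon J\to\IF_p$. By Lemma~\ref{lem:RF} there is a $\Gamma'$-submodule $F'$ of finite index with $F'\cap J=\ker\ell$. So $\ell$ has an extension which vanishes on $F'$, and this extension is periodic.

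In general we use induction on $|N|$. Let $Z\subset N$ be central of prime order. The image of $P$ in $(N/Z)^\Gamma$ is closed by compactness, so it contains a periodic point. Lift this point to a periodic $b\in N^\Gamma$. Then $\{z\in Z^\Gamma\mid zb\in P\}$ is a closed coset, invariant under a subgroup of finite index. By the first case it contains a periodic $z$, and $zb$ is the desired point.
\end{proof}

\subsection{Bounded modules}

\begin{defn}
Let $M$ be a $\IZ[\Gamma]$-module. An additive map $\varphi\colon M\to\IZ$ is \emph{bounded} if $\sup_\gamma|\varphi(\gamma m)|<\infty$ for every $m\in M$. We call $M$ \emph{bounded} if such maps separate its points.
\end{defn}

The following is the dilation argument of \cite{Tijdeman,KariSzabados}; see also \cite{GT}. It matters for us that the exponent $e$ is independent of the functional $\varphi$.

\begin{lem}\label{lem:dilation}
Let $M$ be bounded and $m\in M$. Suppose that $fm=0$, where $f=\sum_{i=1}^s a_iv_i$ with non-zero integers $a_i$ and distinct $v_i\in\Gamma$. Then, with $e:=s!$,
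\[\prod_{i=2}^s(v_1^e-v_i^e)\cdot m=0.\]
\end{lem}

\begin{proof}
Fix a bounded $\varphi$. Let $J$ be the ideal of all $g\in\IZ[\Gamma]$ with $\varphi(\gamma gm)=0$ for all $\gamma$. Put $B:=\sum_i|a_i|\cdot\sup_\gamma|\varphi(\gamma m)|$ and $f^{(r)}:=\sum_ia_iv_i^r$.

Suppose that $f^{(r)}\in J$ and that $p>B$ is prime. Since $f^{(pr)}\equiv(f^{(r)})^p$ modulo $p$, the integers $\varphi(\gamma f^{(pr)}m)$ are divisible by $p$. They have absolute value at most $B$, so they vanish. By induction, $f^{(r)}\in J$ for every $r\ge1$ without prime factors $\le B$.

Choose $r\ge1$ with $r\equiv1\pmod p$ for all primes $p\le s$, and $r\equiv e\pmod p$ for all primes $s<p\le B$. Then none of the numbers $r+je$ with $0\le j<s$ has a prime factor $\le B$. Writing $\prod_{i\ge2}(t-v_i^e)=\sum_{j<s}c_jt^j$ with $c_j\in\IZ[\Gamma]$, we obtain
\[a_1v_1^r\prod_{i\ge2}(v_1^e-v_i^e)=\sum_{j<s}c_jf^{(r+je)}\in J.\]
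Hence $\varphi$ vanishes on $\prod_{i\ge2}(v_1^e-v_i^e)m$. This holds for every bounded $\varphi$.
\end{proof}

\begin{prop}\label{prop:embed}
Let $M$ be finitely generated and bounded. Then there are a subgroup $\Gamma'$ of finite index, a $\Gamma'$-set $\Omega$ with finitely many orbits, and an embedding of $\Gamma'$-modules $M\hookrightarrow\IZ[\Omega]$.
\end{prop}

\begin{proof}
The ring $\IZ[\Gamma]$ is Noetherian, so $M$ has finitely many associated primes. For such a prime $\fp$ let $H_\fp:=\{\gamma\mid\gamma-1\in\fp\}$. Choose a subgroup $A_\fp\subset\Gamma$ with $A_\fp\cap H_\fp=1$ such that $A_\fp H_\fp$ has finite index. We claim that
\begin{equation}\label{eq:transverse}
\fp\cap\IZ[A_\fp]=0.
\end{equation}
Indeed, $\fp$ is the annihilator of an element of $M$. If \eqref{eq:transverse} failed, then by Lemma~\ref{lem:dilation} the ideal $\fp$ would contain a product, possibly empty, of elements $\gamma-1$ with $1\ne\gamma\in A_\fp$. This is impossible because $\fp$ is prime.

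Let $Q_\fp$ be the quotient of the coinvariants $M_{H_\fp}$ by their $\IZ[A_\fp]$-torsion. It is finitely generated and torsion-free over the domain $\IZ[A_\fp]$, so it embeds in a free $\IZ[A_\fp]$-module of finite rank. This embedding is $A_\fp H_\fp$-equivariant if $H_\fp$ acts trivially on the free module. With $\Gamma':=\bigcap_\fp A_\fp H_\fp$, it remains to show that $M\to\bigoplus_\fp Q_\fp$ is injective.

Otherwise the kernel contains an element $m$ whose annihilator is an associated prime $\fp$ of $M$. There is a non-zero $f\in\IZ[A_\fp]$ such that $fm$ vanishes in $M_{H_\fp}$. Let $\varphi$ be bounded. Averaging $\varphi$ with an invariant mean on $H_\fp$ gives an additive map $\bar\varphi\colon M\to\IR$ which factors through $M_{H_\fp}$. Since $fm$ is fixed by $H_\fp$, we have $\varphi(fm)=\bar\varphi(fm)=0$. Hence $fm=0$, that is, $f\in\fp$. This contradicts \eqref{eq:transverse}.
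\end{proof}

\begin{prop}[Periodic lifting]\label{prop:lift}
Let $\Lambda$ be a free abelian group of finite rank, $V\subset(\Lambda\otimes\IQ)^W$ a linear subspace, and $q\ge1$. Let $\cS$ be the group of all finitely valued $\xi\colon\Gamma\to\Lambda$ with $\xi|_{vW}\in V$ for all $v$.

If $\eta\in(\Lambda/q\Lambda)^\Gamma$ is periodic and lies in the closure of the reduction of $\cS$, then $\eta$ is the reduction of a periodic element of $\cS$.
\end{prop}

\begin{proof}
Let $L$ be the group of integral linear forms on $\Lambda^\Gamma$ which involve finitely many coordinates. It is a finitely generated free $\IZ[\Gamma]$-module, and we have $\Lambda^\Gamma=\operatorname{Hom}(L,\IZ)$ and $(\Lambda/q\Lambda)^\Gamma=\operatorname{Hom}(L,\IZ/q)$. Let $M$ be the quotient of $L$ by the forms vanishing on $\cS$. Then $M$ is bounded, and by assumption $\eta$ factors through $M$. The equations defining $V$ vanish in $M$, so every periodic homomorphism $M\to\IZ$ is an element of $\cS$.

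Take $M\subset F:=\IZ[\Omega]$ as in Proposition~\ref{prop:embed}, and shrink $\Gamma'$ so that it fixes $\eta$. By Lemma~\ref{lem:RF} there is a $\Gamma'$-submodule $F'\subset F$ of finite index with $F'\cap M=\ker\eta$. Let $\Gamma''$ be the kernel of the action of $\Gamma'$ on $F/F'$. The kernel of $F\to\IZ[\Omega/\Gamma'']$ lies in $F'$, so $\eta$ factors through the image of $M$ in $\IZ[\Omega/\Gamma'']$. This image is free abelian. Therefore $\eta$ lifts to a $\Gamma''$-invariant homomorphism $M\to\IZ$.
\end{proof}

\subsection{Nilpotent alphabets}

We use the following facts on Malcev completions \cite[Chapter 6]{Segal}. A finitely generated torsion-free nilpotent group embeds in $(\fn,*)$ for a finite-dimensional nilpotent Lie algebra $\fn$ over $\IQ$. If $K$ is a finitely generated subgroup of such a group, then its linear span $\fk$ is a Lie subalgebra. Moreover, for every finitely generated additive subgroup $A\subset\fk$ there is an integer $q\ge1$ with $qA\subset K$.

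\begin{thm}\label{thm:shift}
Let $\Gamma\cong\IZ^d$, let $N$ be a nilpotent group and $C\subset N^W$ a coset. If $\Sigma(C)$ has a finitely valued point, then it has a periodic point.
\end{thm}

\begin{proof}
Let $k$ be a finitely valued point. We may replace $N$ by the subgroup generated by the values of $k$. We may then pull $C$ and $k$ back to a finitely generated free nilpotent group mapping onto $N$. So we can assume $N\subset(\fn,*)$ as above. Write $C=K*c$ for a subgroup $K\subset N^W$, which is finitely generated, and let $\fk$ be its span.

By Proposition~\ref{prop:average} the shift $\Sigma(\fk*c)$ has a constant point $\kappa$. The function $\xi_0:=k*\kappa^{-1}$ is finitely valued, and $\xi_0|_{vW}\in\fk$ for all $v$.

Let $D$ be a common denominator of the finitely many coefficients in the Baker--Campbell--Hausdorff formula for $\fn$. Let $\Lambda\subset\fn$ be the Lie ring generated by the values of $\xi_0$ with respect to the bracket $D^{-1}[\cdot,\cdot]$. By nilpotency it is a finitely generated abelian group. The product $x*y$ is an integral combination of $x$, $y$ and their iterated brackets of this kind. So $\Lambda$ is a group under $*$, and for every $q$ the product descends to $\Lambda/q\Lambda$ and makes it a finite nilpotent group. We choose $q$ such that
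\begin{equation}\label{eq:q}
(q\Lambda)^W\cap\fk=q(\Lambda^W\cap\fk)\subset K.
\end{equation}

Let $\cS$ be the set of finitely valued $\xi\colon\Gamma\to\Lambda$ with $\xi|_{vW}\in\fk$ for all $v$. It is a group both under $+$ and under $*$. Its subset
\[\cP:=\{\xi\in\cS\mid\xi*\kappa\in\Sigma(C)\}\]
contains $\xi_0$, is $\Gamma$-invariant, and is a coset for $*$. By Lemma~\ref{lem:finite}, the closure of its image in $(\Lambda/q\Lambda)^\Gamma$ contains a periodic point $\eta$. Now we use the additive structure: by Proposition~\ref{prop:lift}, $\eta$ is the reduction of a periodic $\xi'\in\cS$.

Given $v\in\Gamma$, there is a $\xi\in\cP$ which agrees with $\xi'$ modulo $q\Lambda$ on $vW$. Then $(\xi'*\xi^{-1})|_{vW}\in K$ by \eqref{eq:q}, and so $(\xi'*\kappa)|_{vW}\in K*C=C$. Thus $\xi'*\kappa$ takes values in $N$ and is a periodic point of $\Sigma(C)$.
\end{proof}

\section{The periodicity theorem}

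\subsection{Homotopies and principal bundles}

Order the vertices of $X$. This turns $X$ and all its coverings into simplicial sets in which faces of non-degenerate simplices are non-degenerate. A simplicial map on $\wt X$ or on $\wt X\times\Delta^1$ has \emph{finite complexity} if its image is finite in each degree. This property is preserved by composition with any simplicial map.

We need three classical results.
\begin{itemize}
\item[(S1)] For a simplicial group $G$ there is a principal $G$-bundle $WG\to\Wbar G$ over a Kan complex with the following property. For every simplicial set $Z$, pull-back is a bijection from homotopy classes of maps $Z\to\Wbar G$ to isomorphism classes of principal $G$-bundles over $Z$ \cite[\S21]{May}.
\item[(S2)] Every connected Kan complex is homotopy equivalent to $\Wbar G$ for a simplicial group $G$ which is free in each degree (Kan; see \cite[\S26]{May}).
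\item[(S3)] If $G$ is connected and free in each degree, then the connectivity of the term $\gamma_rG$ of its lower central series tends to infinity with $r$ \cite{Curtis}.
\end{itemize}

For principal $G$-bundles $P_0,P_1$ over $X$ let $\Iso(P_0,P_1):=(P_0\times_XP_1)/G$. Its simplices over $x\in X_m$ are the $G_m$-equivariant bijections $(P_0)_x\to(P_1)_x$. On these we have the operation $ab^{-1}c$, and the face maps preserve it. An isomorphism $\pi^*P_0\cong\pi^*P_1$ is the same as a map $\wt X\to\Iso(P_0,P_1)$ over $X$. So we may speak of periodic isomorphisms and of isomorphisms of finite complexity.

\begin{lem}\label{lem:dictionary}
Let $f_0,f_1\colon X\to\Wbar G$ classify $P_0,P_1$. Then $f_0\pi$ and $f_1\pi$ are joined by a homotopy of finite complexity if and only if there is an isomorphism $\pi^*P_0\cong\pi^*P_1$ of finite complexity.
\end{lem}

\begin{proof}
Put $B:=\Wbar G$ and $T:=(WG\times WG)/G$. Homotopies are lifts of $(f_0\pi,f_1\pi)$ along $B^{\Delta^1}\to B\times B$, and isomorphisms are lifts along $T\to B\times B$. In both cases finite complexity means that the lift has finite complexity. So it suffices to find maps over $B\times B$ in both directions between $B^{\Delta^1}$ and $T$.

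The two evaluations $B^{\Delta^1}\to B$ are homotopic. By (S1) they classify isomorphic bundles, and an isomorphism is a map $B^{\Delta^1}\to T$. The two projections $T\to B$ classify isomorphic bundles. By (S1) they are homotopic, and a homotopy is a map $T\to B^{\Delta^1}$.
\end{proof}

For a simplicial group $H$ we write $H^0$ for the kernel of $H\to\pi_0H$.

\begin{lem}\label{lem:nilpotent}
Let $\Gamma\cong\IZ^d$, and let $P_0,P_1$ be principal $H$-bundles over $X$, where $H^0$ is nilpotent in each degree. If there is an isomorphism $\pi^*P_0\cong\pi^*P_1$ of finite complexity, then there is a periodic one.
\end{lem}

\begin{proof}
Let $s\colon\wt X\to I:=\Iso(P_0,P_1)$ be the given isomorphism. The quotient $\bar I:=\Iso(P_0/H^0,P_1/H^0)$ is a covering of $X$. Since $\wt X$ is connected, a map $\wt X\to\bar I$ over $X$ is determined by its value at one vertex. The map induced by $s$ has finite complexity, so it has only finitely many translates. After replacing $X$ by a finite subcovering, it therefore comes from a section of $\bar I$ over $X$. Let $I^0\subset I$ be the preimage of this section. Then $s$ takes values in $I^0$.

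For $x\in X_m$ choose $p\in(P_0)_x$ and $a_0\in I^0_x$. The formula $a(p)=a_0(p)\cdot g(a)$ defines a bijection $g\colon I^0_x\to H^0_m$ which preserves the operation $ab^{-1}c$.

Choose representatives $x_1,\dots,x_n$ for the orbits of non-degenerate simplices of $\wt X$, and let $N:=\prod_jH^0_{\dim x_j}$. Each face of $x_j$ has the form $d_ix_j=wx_l$, with $w$ in a finite set $W\subset\Gamma$ containing $1$. A map $t\colon\wt X\to I^0$ over $X$ is the same as a family of elements $t(\gamma x_j)\in I^0_{\pi(x_j)}$ satisfying
\begin{equation}\label{eq:faces}
d_i\,t(\gamma x_j)=t(\gamma wx_l)\qquad\text{whenever }d_ix_j=wx_l.
\end{equation}
We encode such a family as the function $k\colon\Gamma\to N$ with $k(\gamma)=\big(g(t(\gamma x_j))\big)_j$. Then \eqref{eq:faces} says that $k|_{\gamma W}$ lies in a subset $C\subset N^W$ independent of $\gamma$. This subset is a coset, because the face maps preserve $ab^{-1}c$.

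The map $s$ gives a finitely valued point of $\Sigma(C)$. By Theorem~\ref{thm:shift} there is a periodic point, which is a periodic isomorphism.
\end{proof}

\subsection{Free abelian coverings}

\begin{prop}\label{prop:simplicial}
Let $\Gamma\cong\IZ^d$.
\begin{enumerate}
\item Let $B$ be a Kan complex and $f_0,f_1\colon X\to B$. If $f_0\pi$ and $f_1\pi$ are joined by a homotopy of finite complexity, then $f_0$ and $f_1$ become homotopic on a finite subcovering.
\item Let $P_0,P_1$ be principal bundles over $X$ for any simplicial group. If there is an isomorphism $\pi^*P_0\cong\pi^*P_1$ of finite complexity, then there is a periodic one.
\end{enumerate}
\end{prop}

\begin{proof}
For the first point we may assume that $B$ is connected, and by (S2) that $B=\Wbar G$ with $G$ free in each degree. The subgroup $G^0$ is connected, and it is free in each degree by the Nielsen--Schreier theorem. By (S3) there is an $r$ such that $\gamma_rG^0$ is $(\dim X)$-connected. This subgroup is normal in $G$. Put
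\[H:=G/\gamma_rG^0.\]
Then $H^0=G^0/\gamma_rG^0$ is nilpotent in each degree. The map $B\to\Wbar H$ is $(\dim X+2)$-connected, so it is injective on homotopy classes of maps from any covering of $X$. It therefore suffices to treat the target $\Wbar H$. There the claim follows from Lemma~\ref{lem:dictionary}, Lemma~\ref{lem:nilpotent} and (S1).

The second point follows from the first by Lemma~\ref{lem:dictionary} and (S1).
\end{proof}

\begin{thm}[Periodicity theorem]\label{thm:main}
Let $\Gamma\cong\IZ^d$, let $Y$ be a topological space and $f_0,f_1\colon X\to Y$. Then the following are equivalent:
\begin{enumerate}
\item $f_0\pi$ and $f_1\pi$ are joined by a homotopy of finite complexity,
\item $f_0$ and $f_1$ become homotopic on a finite subcovering.
\end{enumerate}
If $Y$ is a compact polyhedron, they are also equivalent to the existence of a uniformly continuous homotopy between $f_0\pi$ and $f_1\pi$.
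\end{thm}

\begin{proof}
A homotopy of finite complexity is adjoint to a simplicial map $\wt X\times\Delta^1\to\Sing Y$ of finite complexity, since $X\times\Delta^1$ has finitely many simplices in each degree. So $1\Rightarrow2$ follows from Proposition~\ref{prop:simplicial}. Conversely, periodic homotopies have finite complexity. The last statement follows from Lemma~\ref{lem:approx}.
\end{proof}

\begin{rem}
The theorem also holds for sections $s_0,s_1$ of a fibration $p\colon E\to X$ and vertical homotopies. Indeed, let $h$ be any homotopy between them over a finite subcovering, and follow it by the reverse of $s_1ph$. The projection of the resulting homotopy is a loop followed by its reverse. Lifting the contraction of this loop gives a vertical homotopy. So the theorem applies, for example, to almost complex structures and to plane fields.
\end{rem}

\subsection{Amenable coverings}

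Two maps into a simply connected space $Y$ are \emph{rationally homotopic} if they become homotopic in the rationalization $Y_\IQ$.

\begin{thm}\label{thm:amenable}
Let $\Gamma$ be amenable, $Y$ simply connected and $f_0,f_1\colon X\to Y$. If $f_0\pi$ and $f_1\pi$ are uniformly homotopic, then $f_0$ and $f_1$ are rationally homotopic.
\end{thm}

\begin{proof}
Take $G$ and $H$ as in the proof of Proposition~\ref{prop:simplicial}, for $B=\Sing Y$. Now $G=G^0$, and $H$ is free nilpotent in each degree. Let $H_\IQ$ be its degreewise Malcev completion. On the lower central quotients, $H\to H_\IQ$ is the tensor product with $\IQ$. By the long exact homotopy sequences, $\Wbar H\to\Wbar H_\IQ$ is a rationalization. So $Y_\IQ\to\Wbar H_\IQ$ is $(\dim X+2)$-connected, and it suffices to show that the two induced principal $H_\IQ$-bundles over $X$ are isomorphic.

By Lemma~\ref{lem:dictionary} their pull-backs admit an isomorphism of finite complexity. Encode it as in the proof of Lemma~\ref{lem:nilpotent}. No passage to a finite subcovering is needed, since $H_\IQ$ is connected. The alphabet is now the group $(\fn,*)$ of a nilpotent Lie algebra over $\IQ$.

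A map of groups which preserves $ab^{-1}c$ has the form $a\mapsto\alpha(a)c_0$ for a homomorphism $\alpha$. Homomorphisms between Malcev complete groups are homomorphisms of Lie algebras. Hence \eqref{eq:faces} defines a coset $\fk*c$, where $\fk$ is the Lie subalgebra given by the corresponding equations $\alpha(a)=b$. Proposition~\ref{prop:average} provides a constant point, which is an isomorphism over $X$.
\end{proof}

\begin{cor}\label{cor:polycyclic}
Let $X$ be aspherical with virtually polycyclic fundamental group, and let $Y$ be simply connected. For two maps $X\to Y$ the following are equivalent:
\begin{enumerate}
\item they become uniformly homotopic on the universal covering,
\item they are rationally homotopic,
\item they become homotopic on a finite covering.
\end{enumerate}
\end{cor}

\begin{proof}
It remains to show $2\Rightarrow3$. The homotopy fibre $\Phi$ of $Y\to Y_\IQ$ is connected, and its homotopy groups are abelian torsion groups. The obstructions to lifting a homotopy from $Y_\IQ$ to $Y$, relative to its ends, lie in $H^k(X;\pi_k\Phi)$ for $1\le k\le\dim X$. Each such class comes from a finite subgroup of the coefficients. Virtually polycyclic groups are good in the sense of \cite[I.2.6]{Serre}, so each class of positive degree with finite coefficients vanishes on a finite covering. We remove the obstructions one after the other.
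\end{proof}

\section{Applications}

In this section $\Gamma\cong\IZ^d$.

\subsection{Smooth fibre bundles}

Let $X$ be a closed smooth manifold, and let $E_0,E_1\to X$ be smooth bundles with closed fibre $F$. Give $\wt E_i:=\pi^*E_i$ Riemannian metrics pulled back from $E_i$. A smooth bundle isomorphism $\phi\colon\wt E_0\to\wt E_1$ over the identity has \emph{bounded distortion} if $d\phi$, $\nabla d\phi$ and $d\phi^{-1}$ are bounded.

\begin{thm}\label{thm:bundles}
If there is an isomorphism $\wt E_0\to\wt E_1$ of bounded distortion, then $E_0$ and $E_1$ become smoothly isomorphic over a finite subcovering.
\end{thm}

\begin{proof}
Embed $E_1$ fibrewise in $X\times\IR^n$ and regard $\phi$ as a map $h\colon\wt E_0\to\IR^n$. Its translates are precompact in the $C^1$-topology on compact sets. We apply Formula~\eqref{eq:patch} with a smooth $\rho$ pulled back from $\wt X$, with $r$ the fibrewise nearest point retraction, and with $\nu$ chosen so that $h\gamma$ and $h\nu(\gamma)$ are $\varepsilon$-close in $C^1$ on $\supp\rho$.

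The result is a fibrewise map $\phi'$ of finite complexity. It is uniformly $C^1$-close to $\phi$ if $\varepsilon$ is small. Since $d\phi^{-1}$ is bounded, $\phi'$ is then a covering map on each fibre. It is also homotopic to a diffeomorphism there, and hence is a diffeomorphism.

Triangulate $X$ and apply $\Sing$ to the principal $\Diff(F)$-bundles associated with $E_0$ and $E_1$. This gives principal $\Sing\Diff(F)$-bundles over the simplicial set $X$. Isomorphisms between them, over any covering, are exactly the continuous families of diffeomorphisms between the fibres. By Proposition~\ref{prop:simplicial} such a family exists over a finite subcovering. Diffeomorphisms form an open set of smooth maps, so the family can be smoothed in the base direction.
\end{proof}

\subsection{Homotopy types}

A locally finite complex is \emph{finitely dominated} if its identity is homotopic to a map with relatively compact image. This holds if it is homotopy equivalent to a finite complex.

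We use minimal fibrations \cite[\S\S10--11]{May}. Every Kan fibration has a minimal one as a fibrewise deformation retract. A minimal fibration over a connected base is a fibre bundle. A map between minimal fibrations over the same base which is a homotopy equivalence on the fibres is an isomorphism.

\begin{thm}\label{thm:types}
Let $\wt X_0\to X_0$ and $\wt X_1\to X_1$ be connected $\Gamma$-coverings of compact polyhedra, with $\wt X_0$ finitely dominated. Let $\phi\colon\wt X_0\to\wt X_1$ be a uniformly continuous homotopy equivalence with $\sup_{\gamma,x}\operatorname{dist}(\phi(\gamma x),\gamma\phi(x))<\infty$.

Then $\wt X_0/\Gamma'\simeq\wt X_1/\Gamma'$ for some subgroup $\Gamma'$ of finite index.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:approx} to the composition $\wt X_0\to\wt X_1\to X_1$, and lift the result to a map close to $\phi$. So we may assume that this composition has finite complexity. On a compact connected set the maps $\gamma^{-1}\phi\gamma$ are then lifts of finitely many maps, and their images stay in a fixed compact set. Hence they have only finitely many restrictions to each compact set.

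Consider the bundles $E_i:=(\IR^d\times\wt X_i)/\Gamma$ over the torus $T:=\IR^d/\Gamma$. We construct a fibrewise map $\theta\colon E_0\to E_0$ which is fibrewise homotopic to the identity and has relatively compact image. Let $k_t$ be a homotopy on $\wt X_0$ from $k_0=\id$ to a map $k_1$ with relatively compact image. Choose finitely many functions $\beta_j\colon T\to[0,1]$, each supported in a trivializing chart, such that the sets $\{\beta_j=1\}$ cover $T$. Put $\theta_j(y,x):=(y,k_{\beta_j(y)}(x))$ in the $j$th chart, and extend by the identity. The composition $\theta$ of all the $\theta_j$ has the required properties.

Let $\wt\theta$ be its pull-back to $\IR^d\times\wt X_0$. The map
\[\Psi:=(\id\times\phi)\circ\wt\theta\colon\IR^d\times\wt X_0\to\IR^d\times\wt X_1\]
is a homotopy equivalence on each fibre. Over a compact subset of $\IR^d$, the map $\wt\theta$ has relatively compact image. So the conjugates $\gamma^{-1}\Psi\gamma=(\id\times\gamma^{-1}\phi\gamma)\circ\wt\theta$ have only finitely many restrictions over that subset.

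Triangulate $T$, restrict $\Sing E_i$ to this triangulation, and choose minimal retracts $E_i'$. Composing $\Psi$ with the inclusion of $E_0'$ and the retraction onto $E_1'$ gives an isomorphism between the pull-backs of $E_0'$ and $E_1'$ to $\IR^d$. In particular both bundles have the same fibre. We thus obtain an isomorphism of finite complexity between the pull-backs of the associated principal bundles, whose structure group is the simplicial automorphism group of that fibre.

By Proposition~\ref{prop:simplicial}, $E_0'$ and $E_1'$ become isomorphic over some finite covering $\IR^d/\Gamma'$. Their total spaces there have the homotopy types of $(\IR^d\times\wt X_i)/\Gamma'\simeq\wt X_i/\Gamma'$.
\end{proof}

\subsection{Uniform \texorpdfstring{$K$}{K}-theory and \texorpdfstring{$K$}{K}-homology}

Let $M$ be a closed Riemannian manifold of dimension $m$ and $\pi\colon\wt M\to M$ a connected $\Gamma$-covering. By definition, $K_u^*(\wt M)$ is the $K$-theory of the $C^*$-algebra $C_u(\wt M)$ of bounded, uniformly continuous functions.

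Suppose $M$ is spin$^c$ with Dirac operator $D$. Engel's duality theorem \cite[Sections 4.3 and 4.4]{Engel} states that the cap product with the lifted operator $\wt D$ is an isomorphism $K_u^0(\wt M)\to K^u_m(\wt M)$ onto uniform $K$-homology. It sends the class of a bundle of bounded geometry to the class of the twisted operator.

\begin{cor}\label{cor:K}
The kernel of $\pi^*\colon K^*(M)\to K_u^*(\wt M)$ consists exactly of the classes which vanish on a finite subcovering.

If $M$ is spin$^c$ and $E,F$ are vector bundles over $M$, then $[\wt D_{\pi^*E}]=[\wt D_{\pi^*F}]$ in $K^u_m(\wt M)$ if and only if the lifts of $D_E$ and $D_F$ to some finite subcovering $M'$ have the same class in $K_m(M')$.
\end{cor}

\begin{proof}
The map $\pi^*$ factors through every finite subcovering, which gives one inclusion. Conversely, let $p,q$ be matrix projections over $C(M)$ with $\pi^*[p]=\pi^*[q]$. After adding the same constant projection to both, their pull-backs are joined by a norm continuous path of projections over $C_u(\wt M)$. This path is a uniformly continuous homotopy into a Grassmannian. By Theorem~\ref{thm:main}, $[p]$ and $[q]$ agree on a finite subcovering. For $K^1$ use unitary groups instead.

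The second statement follows from the first by duality on $\wt M$ and on $M'$.
\end{proof}

\begin{rem}
The last lemma of \cite[Section 4.1]{Engel} asserts that the pull-back to the universal covering is injective for amenable fundamental groups. This has to be read modulo torsion. For example, the non-trivial complex line bundle on the Klein bottle has a non-zero class in reduced $K$-theory, but it becomes trivial on the orientation covering.
\end{rem}

\section{Final remarks and open questions}

In the examples we use the model of $K(A,n)$ whose $m$-simplices are the normalized $n$-cocycles on $\Delta^m$. Maps of finite complexity into it are finitely valued cocycles, and a finitely valued primitive gives a null-homotopy of finite complexity.

\subsection{Other deck groups}

Theorem~\ref{thm:main} extends at once to virtually abelian deck groups. Some restriction on the group is necessary, both there and in Theorem~\ref{thm:amenable}.

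\begin{example}\label{ex:groups}
Every finitely generated group $\Gamma$ is the deck group of a connected covering $\wt M$ of a closed oriented surface $M$. If $\Gamma$ is not amenable, the generator of $H^2(M;\IZ)$ has a bounded integral primitive on $\wt M$ by \cite{BW}. So Theorem~\ref{thm:amenable} fails for every such $\Gamma$.

Now let $\Gamma$ be Grigorchuk's group, an infinite amenable $2$-group \cite{Grigorchuk}. The generator of $H^2(M;\IZ/3)$ has a primitive on the open surface $\wt M$, and this primitive is automatically finitely valued. The class survives on all finite subcoverings, because their degrees are powers of $2$. So Theorem~\ref{thm:main} fails for this $\Gamma$.
\end{example}

\begin{question}
Does the periodicity theorem hold for nilpotent or polycyclic deck groups?
\end{question}

Corollary~\ref{cor:polycyclic} is a special case. The main obstacle is Lemma~\ref{lem:dilation}, which uses the commutativity of $\Gamma$.

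\subsection{Existence of sections}

Homotopies between two given maps can be composed and inverted, which is why they form a coset. Sections of a general fibration do not, and they can be forced to be aperiodic.

\begin{example}\label{ex:sections}
On the torus $T^4$ choose an integral cocycle $a$ representing $e_1e_2+e_3e_4$, where the $e_i$ are the standard generators of $H^1$. Choose integral cocycles $b_1,\dots,b_5$ representing a basis of the classes in $H^2$ which annihilate $[a]$. Let $E\to T^4$ be the fibration whose sections are integral $2$-cocycles $x$ together with primitives of the six cocycles
\[x\cup b_1,\quad\dots,\quad x\cup b_5,\quad x\cup x-2\,a\cup a.\]
On a finite covering this forces $[x]=\lambda[a]$ with $\lambda\in\IQ$ and $\lambda^2=2$. So there is no section.

On $\IR^4$ write $\sqrt2\,a=\delta u$ for a real cochain $u$, and put $x:=\delta\lfloor u\rfloor=\sqrt2\,a-\delta\{u\}$. Then each of the six cocycles has a bounded real primitive $\beta$, and also an integral primitive $z$. Writing $z-\beta=\delta t$, we get the primitive $z-\delta\lfloor t\rfloor=\beta+\delta\{t\}$, which is both integral and bounded. So $E$ has a section of finite complexity over $\IR^4$.
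\end{example}

\subsection{Common finite coverings of manifolds}

Our results on manifolds are limited in two ways. Theorem~\ref{thm:bundles} needs a fibre-preserving diffeomorphism, and Theorem~\ref{thm:types} needs a finitely dominated covering. We do not know whether these hypotheses can be removed.

\begin{question}
Let $M_0$ and $M_1$ be closed manifolds with fundamental group $\IZ^d$. Suppose that there is a diffeomorphism of bounded distortion between their universal coverings which commutes with $\IZ^d$ up to bounded distance. Do $M_0$ and $M_1$ have a common finite covering?
\end{question}

\begin{thebibliography}{CDMW18}

\bibitem[ABW92]{ABW} O.~Attie, J.~Block and S.~Weinberger, \emph{Characteristic classes and distortion of diffeomorphisms}, J. Amer. Math. Soc. \textbf{5} (1992), 919--921.

\bibitem[Ber66]{Berger} R.~Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

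\bibitem[BW92]{BW} J.~Block and S.~Weinberger, \emph{Aperiodic tilings, positive scalar curvature, and amenability of spaces}, J. Amer. Math. Soc. \textbf{5} (1992), 907--918.

\bibitem[CDMW18]{CDMW} G.~R. Chambers, D.~Dotterrer, F.~Manin and S.~Weinberger, \emph{Quantitative null-cobordism}, J. Amer. Math. Soc. \textbf{31} (2018), 1165--1203.

\bibitem[Cur65]{Curtis} E.~B. Curtis, \emph{Some relations between homotopy and homology}, Ann. of Math. \textbf{82} (1965), 386--413.

\bibitem[Eng15]{Engel} A.~Engel, \emph{Index theory of uniform pseudodifferential operators}, arXiv:1502.00494.

\bibitem[Gri84]{Grigorchuk} R.~I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem[GT25]{GT} R.~Greenfeld and T.~Tao, \emph{Some variants of the periodic tiling conjecture}, arXiv:2505.06757.

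\bibitem[Hal59]{Hall} P.~Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. \textbf{9} (1959), 595--622.

\bibitem[KS89]{KitchensSchmidt} B.~Kitchens and K.~Schmidt, \emph{Automorphisms of compact groups}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 691--735.

\bibitem[KS20]{KariSzabados} J.~Kari and M.~Szabados, \emph{An algebraic geometric approach to Nivat's conjecture}, Inform. and Comput. \textbf{271} (2020), 104481.

\bibitem[Lei82]{Leighton} F.~T. Leighton, \emph{Finite common coverings of graphs}, J. Combin. Theory Ser. B \textbf{33} (1982), 231--238.

\bibitem[Man19]{Manin} F.~Manin, \emph{Plato's cave and differential forms}, Geom. Topol. \textbf{23} (2019), 3141--3202.

\bibitem[May67]{May} J.~P. May, \emph{Simplicial Objects in Algebraic Topology}, Van Nostrand, 1967.

\bibitem[Roe88]{Roe} J.~Roe, \emph{An index theorem on open manifolds, I}, J. Differential Geom. \textbf{27} (1988), 87--113.

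\bibitem[Seg83]{Segal} D.~Segal, \emph{Polycyclic Groups}, Cambridge University Press, 1983.

\bibitem[Ser97]{Serre} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem[Tij95]{Tijdeman} R.~Tijdeman, \emph{Decomposition of the integers as a direct sum of two subsets}, Number Theory (Paris, 1992--1993), London Math. Soc. Lecture Note Ser. \textbf{215}, Cambridge University Press, 1995, 261--276.

\end{thebibliography}

\end{document}
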